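\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[numbers]{natbib}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\SetAlFnt{\small}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sigs}{\mathbf{s}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\eps}{\varepsilon}

\title{Nearly Tight Prophet Inequalities with Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sale of one item to myopic agents who arrive in a fixed order, hold
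independent signals, and have valuations that are subadditive over signals. For this
prophet problem, Mauras, Mohan and Reiffenh\"auser [2024] gave a $4$-approximation
algorithm and an ex-post incentive compatible $8$-approximation mechanism.

We improve these ratios to $2.303$ and $3.139$, with explicit stopping rules and under the
same assumptions. We also prove lower bounds of $2+e^{-2}>2.135$ for algorithms and
$3+e^{-3}>3.049$ for mechanisms, so our ratios are within $8\%$ and $3\%$ of the best
possible. In particular, the classical factor $2$ does not survive interdependence, and
incentive constraints make the problem strictly harder. Finally, we determine the cost of
incentives exactly: a truthful mechanism can always obtain half the welfare of the optimal
online algorithm, and no larger fraction can be guaranteed.
\end{abstract}

\section{Introduction}
Suppose that the last ticket for a concert is offered to a queue of customers. Each of
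them has heard something about the performer, and her interest grows with the good news
brought by those ahead of her. The seller would like the ticket to go to the customer who
values it most, but must answer each one before meeting the next. An enthusiastic report
now pulls in two directions. It is a reason to sell to the customer who made it, and it is
also a reason to wait, since it may be worth even more to someone further back. If the
seller acts on the second reason, customers will learn to hide their enthusiasm. We ask
how much welfare is lost by deciding online, and how much more by having to elicit the
reports.

\paragraph{Online selection.}
When values are independent draws from known distributions, the prophet inequality
\cite{KS78,SC84} gives a stopping rule that collects half of the expected maximum, and this
fraction is optimal. Incentives cost nothing in that model, because the optimal stopping
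rule is a sequence of posted prices.

\paragraph{Interdependence.}
In the model of \citet{MW82}, an agent's private information is a signal, and her value is
a public function of everybody's signals. Truthfulness then asks that raising one's own
signal never turns a win into a loss. This conflicts with efficiency whenever a signal
matters more to a rival than to its owner.

\paragraph{Online selection with interdependence.}
\citet{MMR24} combined the two models. In the prophet setting they proved that the ratio is
$\Omega(n)$ if values may depend on future signals, or if signals may be arbitrary
complements. For \emph{myopic} agents, whose values involve only the signals revealed so
far, and for valuations that are \emph{subadditive over signals}, they obtained a
$4$-approximation algorithm and a truthful $8$-approximation mechanism
\cite[Theorems~2 and~3]{MMR24}. To our knowledge these are the best previous guarantees,
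and the only previous lower bound, with or without incentives, is the classical $2$.

\subsection{Our results}
We work in the same model and narrow both gaps from both sides; see Table~\ref{tab}. Our
mechanisms are lotteries over deterministic ex-post incentive compatible (EPIC) mechanisms
with prompt payments. Our lower bounds for mechanisms hold under the weaker requirement of
truthfulness in expectation.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Benchmark & Bound & Algorithm & Mechanism\\
\hline
 & previous \cite{MMR24} & $\le 4$ & $\le 8$\\
\cline{2-4}
Prophet & upper & $\le 2.303$ (Theorem~\ref{thm:alg}) & $\le 3.139$ (Theorem~\ref{thm:mech})\\
\cline{2-4}
 & lower & $>2.135$ (Theorem~\ref{thm:lower}) & $>3.049$ (Theorem~\ref{thm:lower})\\
\hline
Online optimum & exact & $1$ (by definition) & $2$ (Theorem~\ref{thm:online})\\
\hline
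\end{tabular}
\caption{Approximation ratios for myopic agents with subadditive valuations.}
\label{tab}
\end{table}

Three consequences stand out. Our truthful mechanism has a better ratio than the previous
non-truthful algorithm. The factor $2$ is unattainable even without incentives. And since
$2.303<3.049$, the optimal ratios of algorithms and of mechanisms differ. We do not
determine these two ratios exactly. Against the optimal online algorithm, on the other
hand, our bound is tight.

The upper bounds exploit two fallback options that monotone valuations give the seller. She
can reserve the item for a future agent, whose value on the signals seen so far can only
grow. She can also discard all past signals and start afresh on the remaining agents.
Either option lets her wait for a high value at limited risk, up to a deadline at which the
fallback would become too poor. We combine one threshold rule of each kind with a third
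rule, which collects the rare, very large values. Only the third rule is affected by
incentives, and this is why our two ratios differ by less than $1$ rather than by a factor
of $2$.

\subsection{Related Work}
\paragraph{Interdependent values.}
The approximation of welfare without single crossing was developed by
\citet{EFFG18,EFFGK19}. The latter paper gives an offline $4$-approximation for valuations
that are submodular over signals, and a lower bound of $2$ from an instance with two
bidders. Lemma~\ref{lem:ending} is a Bayesian version of that obstruction.
\citet{Feldman26} recently showed that the optimal prior-free offline ratio of universally
truthful mechanisms for this class is $3$. Online, \citet{MMR24} also treat the secretary
model, and \citet{FMMR25} extend those secretary results to combinatorial allocation. We
consider only the prophet model.

\paragraph{Prophet inequality.}
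The first prophet inequality for subadditive processes is due to \citet{BK79}, with
constant $2(1+\sqrt3)$. From \citet{MMR24} we take three ideas: splitting a value into the
contributions of past and future signals, evaluating future agents on the current signals,
and using a fair coin to choose between the current agent and a later one. For arbitrarily
dependent variables in $[0,1]$, \citet{HK83} showed that an optimal stopping value of $x$
allows the prophet at most $x-x\ln x$, and that martingales are extremal. Our lower bound
is assembled from martingales of this kind, and Lemma~\ref{lem:band} can be read as an
analogue of their inequality for a range that moves over time. Defining a threshold by an
expected-excess equation is also classical \cite{SC84}, and our index $U_t$ has the form of
the reservation value of \citet{Weitzman79}. For the optimal online algorithm as a
benchmark, see for example \citet{PPSW21}.

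\section{Preliminaries and Model}
Agents $1,\dots,n$ arrive in this order. Agent $t$ holds a signal $s_t\ge0$, and the
signals are independent with known distributions. Each agent has a public valuation
$v_t:\mathbb R_{\ge0}^n\to\mathbb R_{\ge0}$, which is Borel measurable and non-decreasing
in every coordinate. For $S\subseteq[n]$, the profile $\sigs_S$ agrees with $\sigs$ on $S$
and is zero elsewhere. Agents are myopic, so the value of agent $t$ is
\[
X_t:=v_t(\sigs_{[t]}).
\]
A \emph{rule}, or online algorithm, sees $s_t$ at time $t$ and either selects agent $t$ and
stops, or rejects her for good. It may use a random seed that is independent of the
signals. Its \emph{welfare} is the expected value of the selected agent, counting $0$ if
there is none.

Let $M_t:=\max_{j>t}X_j$, where an empty maximum is $0$. The prophet's welfare is
$\OPT:=\E[M_0]$, and a rule is an $r$-approximation if its welfare is at least $\OPT/r$. We
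assume $\OPT<\infty$, as otherwise some fixed agent has infinite expected value and can be
given the item. We write $\ON$ for the optimal welfare of a rule. The symbols $\E_t$ and
$\Pr_t$ refer to drawing $s_{t+1},\dots,s_n$ with the \emph{history} $\sigs_{[t]}$ held
fixed, which makes sense for every history. Finally, $y^+:=\max(y,0)$.

\subsection{Subadditive valuation functions}
\begin{definition}
A valuation $v$ is \emph{subadditive over signals} if
$v(\sigs)\le v(\sigs_S)+v(\sigs_{[n]\setminus S})$ for all profiles $\sigs$ and all
$S\subseteq[n]$.
\end{definition}
All valuations in this paper have this property. For $0\le t<j\le n$, define the
\emph{sure value} and the \emph{residual value} of agent $j$ at time $t$ by
\[
c_{t,j}:=v_j(\sigs_{[t]}),\qquad X_{t,j}:=v_j(\sigs_{\{t+1,\dots,j\}}).
\]
The first is determined by the history at time $t$, and the second is independent of it.
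Monotonicity and subadditivity give
\begin{equation}\label{eq:sandwich}
\max(c_{t,j},X_{t,j})\le X_j\le c_{t,j}+X_{t,j}.
\end{equation}
Put $c_t:=\max_{j>t}c_{t,j}$ and $R_t:=\max_{j>t}X_{t,j}$. Then
$M_0=R_0\ge R_1\ge\dots\ge R_n=0$, and $\E_t[M_t]\le c_t+\OPT$ is finite for every history.

The \emph{residual instance} $\I_t$ consists of agents $t+1,\dots,n$, with the first $t$
arguments of their valuations set to zero. It is again an instance of our model, and its
values are the $X_{t,j}$. By \eqref{eq:sandwich}, following a rule for $\I_t$ after any
history $\sigs_{[t]}$ earns at least the welfare of that rule in $\I_t$.

\subsection{Incentive compatibility}
A mechanism applies a rule to the reported signals and charges payments. The payments are
\emph{prompt} if that of agent $t$ is determined at time $t$. The utility of agent $t$ is
her true value if she is selected, minus her payment.

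\begin{definition}
A deterministic mechanism is \emph{EPIC} if, at every signal profile, each agent maximizes
her utility by reporting truthfully when all others do. A randomized mechanism is
\emph{universally EPIC} if it is EPIC for every seed. It is \emph{EPIC in expectation} if
the condition holds for utilities averaged over the seed.
\end{definition}

Call a rule \emph{monotone} if, for every seed, every $t$ and every $\sigs_{[t-1]}$, the
indicator that agent $t$ is selected is non-decreasing in $s_t$.

\begin{lemma}[\citet{RT16}; see also Lemma~1 of \cite{MMR24}]\label{lem:truthful}
Every monotone rule has prompt payments that make it universally EPIC.
\end{lemma}
\begin{proof}
Fix the seed and $\sigs_{[t-1]}$. If no report of agent $t$ wins, her utility is always
zero. Otherwise let $p$ be the infimum of her value over the signals $s_t$ that win, and
charge her $p$ if she is selected. Her value is at least $p$ at every winning signal. It is
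at most $p$ at every losing signal, since losing signals lie below all winning ones. In
both cases truthful reporting is optimal.
\end{proof}

\section{The Prophet Model}
We treat algorithms and mechanisms together through a parameter
\[
q=1\ \text{ for algorithms},\qquad q=2\ \text{ for mechanisms}.
\]
It is the factor that an online seller loses on rare, very large values.
Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:frame} reduces the upper
bounds to the task of collecting such values, and Sections~\ref{sec:alg}
and~\ref{sec:mech} solve that task without and with incentives.

\subsection{Impossibility with myopic agents}\label{sec:lower}
Our hard instances finish with one of two \emph{endings}, which have parameters $a>0$ and
$0<\eps<1/2$.
\begin{itemize}
\item For $q=1$ there is one agent. Her value is her signal, which is $a/\eps$ with
probability $\eps$ and $0$ otherwise.
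\item For $q=2$ there are two agents. The signal $z$ of the first is $a/\eps$ with
probability $\eps-2\eps^2$, is $2a/\eps$ with probability $\eps^2$, and is $0$ otherwise.
Her value is $z$. The second agent has signal $0$ and value $(z-a/\eps)^+/\eps$.
\end{itemize}
Each of these valuations is a non-negative, non-decreasing function of a single signal, and
is therefore subadditive. The largest value $Z$ in the ending satisfies
\begin{equation}\label{eq:Z}
\E[Z]\ge q(1-\eps)a,\qquad \Pr[Z>0]\le\eps.
\end{equation}

\begin{lemma}\label{lem:ending}
Consider any algorithm if $q=1$, and any mechanism that is EPIC in expectation if $q=2$.
Fix the signals that precede the ending, and let $\pi$ be the probability that the item is
still available when the ending starts. Then the welfare from the ending is at most
$\pi a$.
\end{lemma}
\begin{proof}
For $q=1$ this is immediate. For $q=2$, let $p_1,p_2\le\pi$ be the probabilities that the
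first agent of the ending is selected when she reports $a/\eps$ and $2a/\eps$. Adding the
two incentive constraints between these signals cancels the payments and leaves
$(a/\eps)(p_2-p_1)\ge0$. The second agent has positive value only when $z=2a/\eps$. The
welfare from the ending is thus at most
\[
(1-2\eps)a\,p_1+2\eps a\,p_2+a(\pi-p_2)\le\pi a.\qedhere
\]
\end{proof}

An agent of constant value $a$ placed before the ending already gives a lower bound of
$q+1$. To go further, we use the fact that \emph{every} function with values in an interval
$[k,2k]$ is subadditive. Inside such an interval we can run a martingale, which is of no
use to the seller but helps the prophet.

\begin{theorem}\label{thm:lower}
For myopic agents with subadditive valuations, no algorithm guarantees a ratio below
$2+e^{-2}$, and no mechanism that is EPIC in expectation guarantees a ratio below
$3+e^{-3}$.
\end{theorem}
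\begin{proof}
Let $w=e^{-(q+1)}$, let $N$ be a large integer, and let $a=\lceil(1-w)N\rceil$, so that
$N/2<a<N$. The instance consists of blocks $k=N-1,N-2,\dots,a$, in this order, followed by
the ending with parameters $a$ and $\eps$. Block $k$ has agents $(k,1),\dots,(k,k)$. The
signal $s_{k,1}$ is always $1$. For $i\ge2$, the signal $s_{k,i}$ is $1$ with probability
$(i-1)/i$ and $0$ otherwise. The valuations are
\[
v_{k,i}(\sigs)=k+i\cdot\ind[s_{k,1}\ge1,\dots,s_{k,i}\ge1].
\]
They are monotone, and they are subadditive because they take values in $[k,2k]$.

We first bound the seller. The values in block $k$ form a martingale that starts at $k+1$
and never falls below $k$, and the next block starts at $k$. Hence the values of all block
agents, followed by the constant $a$, form a supermartingale that starts at $N$. By
Lemma~\ref{lem:ending}, replacing the ending by a sure reward of $a$ does not decrease the
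welfare. By optional stopping, the welfare is at most $N$.

We now bound the prophet. Let $B\in[N,2N-2]$ be the largest value of a block agent, and fix
an integer $x$ with $N<x\le2N-2$. Block $k$ contains a value of at least $x$ with
probability $1/(x-k)$ if $x\le2k$, and never otherwise. The blocks are independent, so with
$k_0=\max(a,\lceil x/2\rceil)$ we get
\[
\Pr[B\ge x]=1-\prod_{k=k_0}^{N-1}\frac{x-k-1}{x-k}=\frac{N-k_0}{x-k_0}.
\]
Summing over $x$ gives a Riemann sum, and therefore
\begin{align*}
\lim_{N\to\infty}\frac{\E[B]}N
&=1+\int_1^{2-2w}\frac{w}{y-1+w}\,dy+\int_{2-2w}^2\frac{2-y}{y}\,dy\\
&=1+w\ln\frac1w+\Big((2-w)\ln\frac1{1-w}-2w\Big)\ \ge\ 1+(q+1)w.
\end{align*}
The last step uses $\int_{1-w}^1dy/y\ge w/(1-w/2)$, which holds by convexity. By
\eqref{eq:Z},
\[
\OPT=\E[B]+\E[Z]-\E[\min(B,Z)]\ge\E[B]+q(1-\eps)a-2N\eps.
\]
As $N\to\infty$ and $\eps\to0$, the lower limit of $\OPT/N$ is thus at least
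$1+(q+1)w+q(1-w)=q+1+w$.
\end{proof}

The factor $2$ already fails for linear valuations. Take $v_1=s_1$, $v_2=\frac43s_2$ and
$v_3=s_2+s_3$, where $s_1=10/9$ and $s_2,s_3$ are Bernoulli with mean $1/3$, and append the
ending with $q=a=1$. The optimal value of continuing after agent $2$ is $1+s_2/3\ge X_2$,
so $\ON=10/9$. As $\eps\to0$, $\OPT$ tends to
$\frac23\cdot\frac{10}9+\frac29\cdot\frac43+\frac19\cdot2+1=\frac{61}{27}$, and the ratio
tends to $61/30$.

\subsection{Thresholds with deadlines}\label{sec:frame}
Fix $q\in\{1,2\}$ and a number $\kappa>1$ such that
\begin{equation}\label{eq:kappa}
\kappa\ln\frac{\kappa+1}2\le q(\kappa-1)^2,
\end{equation}
and let $\lambda:=2/(\kappa+1)\in(0,1)$. For $0\le t\le n$, define the \emph{price}
$\theta_t\ge0$ by
\begin{equation}\label{eq:price}
\E[(R_t-\lambda\theta_t)^+]=(q-\lambda/2)\,\theta_t.
\end{equation}
As a function of $\theta_t$, the left side is finite, non-negative, continuous and
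non-increasing, and the right side increases strictly from $0$ to $\infty$. So the solution
exists and is unique. It depends only on $\I_t$, and
$\theta_0\ge\theta_1\ge\dots\ge\theta_n=0$ because $R_t$ is non-increasing in $t$. We will
show that starting afresh after time $t$ earns at least $\theta_t/\kappa$.

The prices ignore the history. To recognize a history that makes the future attractive,
define for $t\in[n]$ the \emph{index}
\begin{equation}\label{eq:index}
U_t:=\min\{b\ge0:\ \E_t[(M_t-b)^+]\le q\theta_t\}.
\end{equation}
If $\theta_t>0$, the minimum exists because the expectation is continuous in $b$ and tends
to $0$. If $\theta_t=0$, then $R_t=0$ almost surely, so $M_t=c_t$ almost surely by
\eqref{eq:sandwich}, and $U_t=c_t$. In particular $U_n=0$.

The index is defined through the prophet's reward, but the seller can collect it in full,
and truthfully. The reason is that, up to an excess controlled by \eqref{eq:price}, each
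future value $X_j$ lies in the known band $[c_{t,j},\,c_{t,j}+\lambda\theta_t]$.

\begin{algorithm}[ht]
If $t=n$, select nobody. If $t<n$ and $U_t\le c_t$, select the first $j>t$ with
$c_{t,j}=c_t$. Otherwise:
\begin{itemize}
\item Set $L=\lambda\theta_t$ and draw $x$ uniformly from $[U_t,\,c_t+L]$.
\item Let $d$ be the last agent $j>t$ with $c_{t,j}\ge x-L$.
\item Select the first $j\in\{t+1,\dots,d\}$ such that $X_j\ge x$ or $j=d$.
\end{itemize}
\caption{The rule $\textsc{Band}(t)$, started after agent $t$ has been rejected.}
\label{alg:band}
\end{algorithm}

\begin{lemma}\label{lem:band}
For every $t\in[n]$ and every history $\sigs_{[t]}$, Algorithm~\ref{alg:band} is well
defined and monotone, and its welfare given the history is at least $U_t$.
\end{lemma}
\begin{proof}
If $t=n$, or if $U_t\le c_t$, the claim follows from $U_n=0$ and \eqref{eq:sandwich}.
Suppose that $U_t>c_t$. Then $\theta_t>0$ and $U_t>0$, so by continuity
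$\E_t[(M_t-U_t)^+]=q\theta_t$. Let
\[
\widetilde M:=\max_{j>t}\min(X_j,\,c_{t,j}+L).
\]
By \eqref{eq:sandwich} we have $M_t\le\widetilde M+(R_t-L)^+$. Since $R_t$ is independent
of the history, \eqref{eq:price} gives
\begin{equation}\label{eq:half}
\E_t[(\widetilde M-U_t)^+]\ge q\theta_t-(q-\lambda/2)\theta_t=L/2>0.
\end{equation}
As $\widetilde M\le c_t+L$, the interval from which $x$ is drawn has length
$\ell:=c_t+L-U_t>0$. The agent $d$ exists because $x-L\le c_t$. Both $x$ and $d$ are fixed
before agent $t+1$ arrives, and $X_j$ is non-decreasing in $s_j$, so the rule is monotone.

Fix $x$. The selected value is always at least $x-L$, because $X_d\ge c_{t,d}\ge x-L$. If
$\widetilde M\ge x$, then some $j>t$ has both $X_j\ge x$ and $c_{t,j}\ge x-L$. This $j$ is
at most $d$, so the selected value is at least $x$. The welfare given $x$ is therefore at
least $x-L+L\cdot\Pr_t[\widetilde M\ge x]$. Averaging over $x$ and using \eqref{eq:half},
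the welfare is at least
\[
U_t+\frac\ell2-L+\frac L\ell\,\E_t[(\widetilde M-U_t)^+]
\ \ge\ U_t+\frac\ell2-L+\frac{L^2}{2\ell}
\ =\ U_t+\frac{(L-\ell)^2}{2\ell}\ \ge\ U_t.\qedhere
\]
\end{proof}

At time $t$ the seller can thus obtain either $X_t$ or $U_t$. We record her best
opportunity over the whole sequence, with each one capped at the current price:
\begin{equation}\label{eq:K}
K:=\max_{t\in[n]}\ \min\big(\max(X_t,U_t),\ \theta_t\big)\ \in[0,\theta_1].
\end{equation}
The prophet's reward is at most $K+(M_0-K)^+$. We call a rule a \emph{tail rule} if its
welfare is at least $\frac1q\E[(M_0-K)^+]$. The next two subsections construct tail rules.
To compete with $K$ itself, we try a threshold $x$ for as long as the price is at least
$x$, and then start afresh. We will see that this earns at least
\[
g(x):=x\cdot\Pr[K\ge x]+\frac x\kappa\cdot\Pr[K<x]
=\frac x\kappa\big(1+(\kappa-1)\Pr[K\ge x]\big).
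\]
The function $g$ is upper semicontinuous, so it attains its maximum on $[0,\theta_1]$.
Algorithm~\ref{alg:main} chooses the better of the two guarantees before any agent arrives.

\begin{algorithm}[ht]
Let $x$ maximize $g$ on $[0,\theta_1]$. If $g(x)\le\frac1q\E[(M_0-K)^+]$, follow the tail
rule.

Otherwise let $d$ be the last time with $\theta_d\ge x$, and for $t=1,\dots,d$:
\begin{itemize}
\item if $X_t\ge x$, select agent $t$ and stop;
\item if $X_t<x\le U_t$, reject agent $t$ and follow $\textsc{Band}(t)$ from now on.
\end{itemize}
If neither case has occurred by time $d$, follow Algorithm~\ref{alg:main} for the instance
$\I_d$.
\caption{The main rule, given a tail rule for every instance.}
\label{alg:main}
\end{algorithm}

\begin{proposition}\label{prop:main}
Suppose that \eqref{eq:kappa} holds and that every instance has a tail rule. Then
Algorithm~\ref{alg:main} is an $r$-approximation for
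\[
r=q+\frac{\kappa\ln\kappa}{\kappa-1}.
\]
If the tail rules are monotone, so is Algorithm~\ref{alg:main}.
\end{proposition}
\begin{proof}
We prove the statement by induction on $n$, together with the additional claim that the
welfare is at least $\theta_0/\kappa$. Let
\[
V:=\max\Big(\tfrac1q\E[(M_0-K)^+],\ \max_{0\le y\le\theta_1}g(y)\Big).
\]

We first show that the welfare is at least $V$, and check monotonicity. Both are clear when
the tail rule is followed. This covers $n=1$, where $\theta_1=0$ and $g(0)=0$. In the other
case $0<x\le\theta_1$, so $1\le d\le n-1$. Since the prices are non-increasing, the event
$K\ge x$ is exactly the event that $\max(X_t,U_t)\ge x$ for some $t\le d$. At the first
such $t$, the conditional welfare is at least $x$, either directly or by
Lemma~\ref{lem:band}. The complementary event is determined by $\sigs_{[d]}$, and on it we
start afresh. The instance $\I_d$ has fewer agents, and its initial price is $\theta_d$. By
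induction, the conditional welfare is then at least $\theta_d/\kappa\ge x/\kappa$. In total
we obtain at least $g(x)=V$.

The phase in which agent $t$ is handled (the loop, a band rule, or the recursive call) is
determined before $s_t$ is seen. If the tail rules are monotone, then in each phase her
selection is non-decreasing in $s_t$. Hence the whole rule is monotone.

It remains to show that $\OPT\le rV$ and $\theta_0\le\kappa V$. We have $g(y)\le V$ for
$y\le\theta_1$, and $\Pr[K\ge y]=0$ for $y>\theta_1$. Therefore
\[
\Pr[K\ge y]\le\frac{(\kappa V-y)^+}{(\kappa-1)y}\qquad\text{for all }y>0.
\]
If $V=0$, then $K=M_0=0$ almost surely and both claims hold. Otherwise, for every
$\mu\in[1,\kappa]$,
\begin{align}
\E[(M_0-\mu V)^+]&\le\E[(M_0-K)^+]+\int_{\mu V}^\infty\Pr[K\ge y]\,dy\notag\\
&\le V\Big(q+\frac{\kappa\ln(\kappa/\mu)-\kappa+\mu}{\kappa-1}\Big).\label{eq:excess}
\end{align}
Taking $\mu=1$ gives $\OPT\le V+\E[(M_0-V)^+]\le rV$. Taking
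$\mu=\lambda\kappa=2\kappa/(\kappa+1)$, and recalling that $R_0=M_0$, gives
\begin{align*}
\E[(R_0-\lambda\kappa V)^+]
&\le V\Big(q+\frac\kappa{\kappa-1}\ln\frac{\kappa+1}2-\frac\kappa{\kappa+1}\Big)
&&\text{(by \eqref{eq:excess})}\\
&\le V\Big(q\kappa-\frac\kappa{\kappa+1}\Big)=(q-\lambda/2)\,\kappa V
&&\text{(by \eqref{eq:kappa})}.
\end{align*}
Comparing this with the equation \eqref{eq:price} that defines $\theta_0$ shows that
$\theta_0\le\kappa V$, which completes the induction.
\end{proof}

\subsection{Algorithm with myopic agents}\label{sec:alg}
Without incentives, a tail rule can simply wait until one of its two options reaches the
price, and then take the better one.

\begin{algorithm}[ht]
Let $T$ be the first $t\in[n]$ with $\max(X_t,U_t)\ge\theta_t$.
\begin{itemize}
\item If $X_T\ge U_T$, select agent $T$.
\item Otherwise reject agent $T$ and follow $\textsc{Band}(T)$.
\end{itemize}
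\caption{Tail rule for $q=1$.}
\label{alg:tail}
\end{algorithm}

\begin{theorem}\label{thm:alg}
With $q=1$, $\kappa=1.741$ and Algorithm~\ref{alg:tail} as the tail rule,
Algorithm~\ref{alg:main} is a $2.303$-approximation for myopic agents with subadditive
valuations.
\end{theorem}
\begin{proof}
The time $T$ exists because $\theta_n=0$. Put $Y:=\max(X_T,U_T)$. By
Lemma~\ref{lem:band}, the welfare of Algorithm~\ref{alg:tail} is at least $\E[Y]$. By
\eqref{eq:K}, we have $X_t\le K$ for all $t<T$, and $K\ge\theta_T$. Since also
$Y\ge\theta_T$,
\[
(M_0-K)^+\le\max(Y,M_T)-\theta_T\le Y-\theta_T+(M_T-U_T)^+.
\]
The event $T=t$ is determined by $\sigs_{[t]}$, and $\E_t[(M_t-U_t)^+]\le\theta_t$ by
\eqref{eq:index}. Hence $\E[(M_0-K)^+]\le\E[Y]$, so Algorithm~\ref{alg:tail} is indeed a
tail rule.

Condition \eqref{eq:kappa} holds because $\ln1.3705<0.3152$ and
$1.741\cdot0.3152<0.549<0.741^2$. As $\ln1.741<0.5545$, Proposition~\ref{prop:main} gives a
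ratio of at most $1+1.741\cdot0.5545/0.741<2.303$.
\end{proof}

\subsection{Mechanism with myopic agents}\label{sec:mech}
Algorithm~\ref{alg:tail} need not be monotone, since a higher $s_t$ can raise $U_t$ above
$X_t$. As in \cite{MMR24}, we replace the comparison by a coin. When the coin rejects an
agent, however, we do not necessarily commit to a later one. Unless the index has reached
the price, we carry on as before and may toss further coins.

We will use this rule twice, so we state it for general inputs. These are numbers
$p_1,\dots,p_n\ge0$, non-negative functions $H_t$ of the history $\sigs_{[t]}$, and
monotone rules $\mathcal B_t$ for the agents after $t$. We require that $\mathcal B_t$ has
welfare at least $H_t$ given any history.

\begin{algorithm}[ht]
For $t=1,\dots,n$:
\begin{itemize}
\item If $X_t\ge p_t$, toss a fresh fair coin. On heads, select agent $t$ and stop.
\item If agent $t$ was not selected and $H_t\ge p_t$, follow $\mathcal B_t$ from now on.
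\end{itemize}
\caption{The coin rule with inputs $(p_t,H_t,\mathcal B_t)_{t\in[n]}$.}
\label{alg:coin}
\end{algorithm}

\begin{lemma}\label{lem:coin}
Algorithm~\ref{alg:coin} is monotone. Moreover, let $D_0,\dots,D_n$ be non-negative, where
$D_t$ is a function of $\sigs_{[t]}$ and $D_n=0$. Suppose that for all $t\in[n]$ and all
histories,
\begin{enumerate}
\item[(i)] $D_{t-1}\le\E_{t-1}[(X_t-p_t)^++D_t]$, and
\item[(ii)] $D_t\le p_t+\max(H_t,p_t)$ whenever $\max(X_t,H_t)\ge p_t$.
\end{enumerate}
Then the welfare of Algorithm~\ref{alg:coin} is at least $D_0/2$.
\end{lemma}
\begin{proof}
Include one coin for each agent in the seed. Given the seed, the earlier signals determine
whether the loop reaches agent $t$. If it does, she is selected exactly when her coin shows
heads and $X_t\ge p_t$, which is monotone in $s_t$. If it does not, then either the item is
gone or she is handled by a monotone rule $\mathcal B_i$ with $i<t$.

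Let $W_t$ be the welfare of running the loop from step $t+1$, given the history
$\sigs_{[t]}$. We prove $2W_t\ge D_t$ by backward induction, starting from $W_n=D_n=0$.
Assume it holds for $t$. Let $G_t$ be the welfare of running the loop from step $t$, given
$\sigs_{[t]}$, so that $W_{t-1}=\E_{t-1}[G_t]$. There are four cases.
\begin{itemize}
\item If $X_t<p_t$ and $H_t<p_t$, then $2G_t=2W_t\ge D_t$.
\item If $X_t<p_t\le H_t$, then $2G_t\ge2H_t\ge p_t+H_t\ge D_t$ by (ii).
\item If $H_t<p_t\le X_t$, then $D_t\le2p_t$ by (ii), and so
$2G_t=X_t+W_t\ge X_t+D_t/2\ge X_t-p_t+D_t$.
\item If $X_t\ge p_t$ and $H_t\ge p_t$, then $2G_t\ge X_t+H_t\ge X_t-p_t+D_t$ by (ii).
\end{itemize}
In every case $2G_t\ge(X_t-p_t)^++D_t$. Taking expectations and using (i) gives
$2W_{t-1}\ge D_{t-1}$.
\end{proof}

\begin{theorem}\label{thm:mech}
Let $q=2$ and $\kappa=1.304$. As the tail rule, take Algorithm~\ref{alg:coin} with
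$p_t=\theta_t$, $H_t=U_t$, and $\mathcal B_t$ given by Algorithm~\ref{alg:band}. Then
Algorithm~\ref{alg:main} is a $3.139$-approximation for myopic agents with subadditive
valuations, and it is universally EPIC with prompt payments.
\end{theorem}
\begin{proof}
The inputs are valid by Lemma~\ref{lem:band}. We apply Lemma~\ref{lem:coin} with
$D_t:=\E_t[(M_t-K)^+]$, noting that $D_n=0$. Since $K\ge\min(X_t,\theta_t)$,
\[
(M_{t-1}-K)^+\le(X_t-K)^++(M_t-K)^+\le(X_t-\theta_t)^++(M_t-K)^+,
\]
which gives (i). For (ii), suppose that $\max(X_t,U_t)\ge\theta_t$. Then $K\ge\theta_t$
whatever the later signals are. With $b:=\max(U_t,\theta_t)$, the definition
\eqref{eq:index} yields
\[
D_t\le\E_t[(M_t-\theta_t)^+]\le b-\theta_t+\E_t[(M_t-b)^+]\le b-\theta_t+2\theta_t
=\theta_t+b.
\]
So the coin rule is monotone and has welfare at least $\frac12\E[(M_0-K)^+]$. It is
therefore a monotone tail rule.

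Condition \eqref{eq:kappa} holds because $\ln1.152<0.1416$ and
$1.304\cdot0.1416<0.1847<2\cdot0.304^2$. As $\ln1.304<0.2655$,
Proposition~\ref{prop:main} shows that Algorithm~\ref{alg:main} is monotone with ratio at
most $2+1.304\cdot0.2655/0.304<3.139$. Lemma~\ref{lem:truthful} supplies the payments.
\end{proof}

\section{The Online Benchmark}
The ratio in Theorem~\ref{thm:mech} reflects two handicaps: the seller does not know the
future, and she has to elicit the signals. Comparing with $\ON$ instead of $\OPT$ isolates
the second. Here the coin rule, with different inputs, is optimal.

\begin{theorem}\label{thm:online}
Every instance with myopic agents and subadditive valuations has a universally EPIC
mechanism with prompt payments and welfare at least $\ON/2$. No fraction larger than $1/2$
can be guaranteed, even with two agents and for mechanisms that are only EPIC in
expectation.
\end{theorem}
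\begin{proof}
Let $D_t$ be the optimal welfare of a rule for the agents after $t$, given $\sigs_{[t]}$.
By backward induction,
\[
D_n=0,\qquad D_{t-1}=\E_{t-1}[\max(X_t,D_t)],\qquad D_0=\ON.
\]
Let $p_t$ be the optimal online welfare of $\I_t$, with $p_n=0$. Once the history is fixed,
$D_t$ and $p_t$ are optima over the same set of rules, with rewards $X_j$ and $X_{t,j}$
respectively. Hence \eqref{eq:sandwich} gives
\begin{equation}\label{eq:online}
p_t\le D_t\le p_t+c_t.
\end{equation}
Run Algorithm~\ref{alg:coin} with these prices and with $H_t=c_t$. For $t<n$, let
$\mathcal B_t$ select the first $j>t$ with $c_{t,j}=c_t$, and let $\mathcal B_n$ select
nobody. These rules are monotone and earn at least $c_t$. By the left inequality of
\eqref{eq:online},
\[
\max(X_t,D_t)=(X_t-D_t)^++D_t\le(X_t-p_t)^++D_t,
\]
which is condition (i) of Lemma~\ref{lem:coin} after taking expectations. The right
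inequality implies condition (ii). The rule is thus monotone with welfare at least $\ON/2$,
and Lemma~\ref{lem:truthful} applies.

For tightness, take the two-agent ending of Section~\ref{sec:lower} by itself, with $a=1$.
An algorithm that selects the first agent if $z=1/\eps$ and the second agent otherwise has
welfare $2-2\eps$. By Lemma~\ref{lem:ending}, every mechanism that is EPIC in expectation
has welfare at most $1$. Now let $\eps\to0$.
\end{proof}

The mechanisms of Theorems~\ref{thm:mech} and~\ref{thm:online} are EPIC for every seed, and
on each instance some seed does at least as well as the average. Both guarantees are
therefore also attained by deterministic EPIC mechanisms.

\section{Conclusion}
For myopic agents with subadditive valuations, the optimal prophet ratio lies in
$[2+e^{-2},\,2.303]$ for algorithms and in $[3+e^{-3},\,3.139]$ for truthful mechanisms.
Relative to the best online algorithm, truthfulness costs a factor of exactly $2$ in the
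worst case.

The two prophet constants remain open. Our upper bounds use subadditivity only through
\eqref{eq:sandwich}, that is, only for splits of the signals into earlier and later ones.
Other splits, such as into odd and even agents, impose further constraints that might narrow
the gaps.

Our rules also use more of the prior than those of \cite{MMR24}, which need only the number
$\OPT$, and we have not analyzed their running time. It would be interesting to know which
ratios are achievable from a small number of samples of each signal.

\end{document}
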